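\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Elastic Multisoliton Collisions in the Coupled Nonlinear Schr\"odinger Equation with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a collision of $N$ dark-bright solitons of the variable coefficient coupled NLS equation restores the polarization of every soliton. For two solitons the polarizations must be parallel or orthogonal. We show that this rule fails for every $N\ge3$, even in the Manakov model. For three solitons we find all elastic collisions: the new ones are governed by a triangle formed from the Stokes vectors. For arbitrary $N$ and generic spectral parameters we find, in closed form, all elastic collisions whose polarizations span at least $N-1$ dimensions. In the Manakov model the new ones exist exactly when amplitude is a strictly convex function of velocity and two end conditions hold. We also give explicit two-component families for all odd $N$, and prove that irreducible elastic collisions occur in every dimension $r\le N-1$.
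\end{abstract}
{\small 05.45.Yv, 42.81.Dp, 42.65.Tg}

\section{Introduction}

A soliton of the scalar nonlinear Schr\"odinger (NLS) equation leaves a collision with its shape intact. A vector soliton also carries a polarization, and a collision generally changes it. Manakov \cite{M} found that two solitons keep their polarizations only when these are parallel or orthogonal. In the remaining cases energy is redistributed among the components \cite{RLH}, an effect which has been proposed as a basis for optical logic \cite{JSS}.

Much is now known about more than two solitons. The $N$-soliton collision factorizes into pair collisions and is described by a Yang--Baxter map \cite{T,APT,CZ}; see \cite{HLS} for a recent treatment together with asymptotic stability. Dark-bright solitons and their polarization shifts were studied in \cite{VKL,PVB}, and the general dark-bright $N$-soliton solution is given in \cite{F}. On the restoration of states, Kanna and Lakshmanan \cite{KL} found conditions under which one soliton out of three recovers its state, and remarked that $N-2$ out of $N$ can do so. Steiglitz \cite{S} found steady polarization states of collision cycles numerically.

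Nandy and Barthakur \cite{NB} obtained the dark-bright three soliton solution for variable dispersion, nonlinearity and gain. They listed parallel and orthogonal configurations which collide elastically, and stated that the amplitudes change in all other cases.

This raises the question of which collisions restore \emph{all} the solitons. We answer it completely for three solitons (Theorem \ref{th3}). The answer contains a family which is neither parallel nor orthogonal, so the criterion of \cite{NB} is sufficient but not necessary. Theorems \ref{thconvex}--\ref{thrank} treat any number of solitons and components. To our knowledge these four theorems are new even for the constant coefficient Manakov model. The soliton formula and the matrix factorization on which they rest are known, and we derive them only in the form we need.

Section \ref{model} introduces the model and its solitons. Section \ref{asym} turns elasticity into a matrix equation. This equation is studied for three solitons in section \ref{three} and for $N$ solitons in section \ref{many}. Section \ref{concl} concludes, and the Appendix verifies the solution and its asymptotics.

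\section{The Model Equation}\label{model}

The equation considered in \cite{NB} is
\begin{equation}\label{cnls}
i q_{j,t}+\frac{D(t)}2 q_{j,zz}+\gamma R(t)\sum_{l=1}^n\sigma_l|q_l|^2q_j=i\Gamma(t)q_j,\qquad j=1,\dots,n,
\end{equation}
with $\sigma_l=\pm1$. We assume $D=g^2R$ with $g(t)$ smooth and positive; the gain is then $\Gamma=g'/g$. We rescale $|\gamma|$ to $1$ and absorb its sign into the $\sigma_l$. The standard substitution $q_j=g(t)\psi_j(z,\tau)$, $\tau=\int_0^tD$, gives a solution of eq.~\eqref{cnls} from any solution of
\begin{equation}\label{vnls}
i\psi_{j,\tau}+\tfrac12\psi_{j,zz}+\sum_l\sigma_l|\psi_l|^2\psi_j=0 .
\end{equation}
``Before'' and ``after'' will mean $\tau\to-\infty$ and $\tau\to+\infty$. When $D$ changes sign the collision is run backwards, which explains the cancellation over a full cycle seen in \cite{NB}. Our results concern a single passage.

The first $k$ components are bright and have a common sign $\sigma$. The components $l>k$ are dark. They have arbitrary signs, background amplitudes $\chi_l\ne0$ and distinct real wave numbers $\zeta_l$. The Manakov model is the case $n=k$, $\sigma=1$.

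\subsection{Spectral parameters}\label{spec}

Soliton $j$ has a complex wave number $\eta_j$ and velocity $dz/d\tau=\Im\eta_j$. Put
\[
\kappa(\eta)=\sigma\Big(\eta+\sum_{l>k}\frac{\sigma_l|\chi_l|^2}{\eta-i\zeta_l}\Big),\qquad \kappa_j=\kappa(\eta_j)=a_j+i\xi_j .
\]
Throughout we assume
\begin{equation}\label{ass}
\Re\eta_j>0,\qquad a_j>0,\qquad \Im\eta_1<\dots<\Im\eta_N,\qquad \kappa_i\ne\kappa_j\ \ (i\neq j).
\end{equation}
The condition $a_j>0$ says that soliton $j$ alone is nonsingular. In the Manakov model $a_j$ is its amplitude and $\xi_j$ its velocity. On a dark background the $\xi_j$ need not increase with $j$.

Every model which has such solitons realizes any prescribed $a_j>0$ and $\xi_1<\dots<\xi_N$, up to a change
\begin{equation}\label{sim}
\kappa_j\mapsto\epsilon\kappa_j+i\xi_0,\qquad \epsilon>0,\quad \xi_0\in\mathbb R .
\end{equation}
Indeed, \eqref{ass} requires either $\sigma=1$, or $\sigma=\sigma_l=-1$ for some $l>k$. Hence
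\[
\kappa'(ic)=\sigma\Big(1+\sum_{l>k}\frac{\sigma_l|\chi_l|^2}{(c-\zeta_l)^2}\Big)>0
\]
for some real $c$, taken large or close to $\zeta_l$ respectively. The number $\kappa(ic)$ is imaginary. Using the local inverse of $\kappa$, the points $\eta_j=\kappa^{-1}(\kappa(ic)+\epsilon(a_j+i\xi_j))$ satisfy \eqref{ass} for small $\epsilon$.

\subsection{Soliton solutions}

Let $B=(b_1,\dots,b_N)$ have nonzero columns $b_j\in\mathbb C^k$. Let $E$ be the column with entries $e_j=\exp(\eta_jz+i\eta_j^2\tau/2)$, and define
\[
A_{ij}=\frac{e_ie_j^*}{\eta_i+\eta_j^*},\qquad C_{ij}=\frac{b_i^\dagger b_j}{\kappa_i+\kappa_j^*},\qquad \phi=(A+C)^{-1}E .
\]
Both matrices are positive definite: $A=\int_{-\infty}^zEE^\dagger dz$, and $C$ is the Gram matrix of the functions $b_je^{-\kappa_j^*s}$ on $s>0$. With $V_0=\sum_{l>k}\sigma_l|\chi_l|^2$, the $N$-soliton solution (cf.\ \cite{F}) is
\begin{equation}\label{sol}
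\begin{aligned}
(\psi_1,\dots,\psi_k)^T&=e^{iV_0\tau}B\phi,\\
\psi_l&=\chi_le^{i\zeta_lz-i\zeta_l^2\tau/2+iV_0\tau}\Big(1-\sum_j\frac{e_j^*\phi_j}{\eta_j^*+i\zeta_l}\Big),\qquad l>k.
\end{aligned}
\end{equation}
The solution of \cite{NB} is the case $N=n=3$, $k=2$. Its parameters $\alpha_j$ are the columns of $BC^{-1}$.

\section{Asymptotic Analysis and the Condition for Elasticity}\label{asym}

Write $C=F_-^\dagger F_-=F_+^\dagger F_+$, where $F_-$ is upper triangular, $F_+$ is lower triangular, and the diagonal entries $f_j^\pm$ are positive. Put
\[
U_\pm=BF_\pm^{-1}=(u_1^\pm,\dots,u_N^\pm),\qquad
\rho_j^-=\prod_{i>j}\frac{\eta_j-\eta_i}{\eta_j+\eta_i^*},\qquad
\rho_j^+=\prod_{i<j}\frac{\eta_j-\eta_i}{\eta_j+\eta_i^*}.
\]
The Appendix shows that, as $\tau\to\pm\infty$ with $z-\tau\Im\eta_j$ bounded,
\begin{equation}\label{as}
\begin{aligned}
(\psi_1,\dots,\psi_k)^T&=\sqrt{\tfrac12\Re\eta_j}\;u_j^\pm\,e^{i(V_0\tau+\Im\theta_j^\pm)}\sech(\Re\theta_j^\pm)+o(1),\\
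|\psi_l|^2&=|\chi_l|^2\Big(1-\frac{(\Re\eta_j)^2}{|\eta_j-i\zeta_l|^2}\sech^2(\Re\theta_j^\pm)\Big)+o(1),
\end{aligned}
\end{equation}
where $e^{\theta_j^\pm}=\rho_j^\pm e_j/(f_j^\pm\sqrt{2\Re\eta_j})$. Thus the dark profiles are only translated, and $u_j^\pm$ are the polarizations.

We call the collision \emph{elastic} if each $u_j^+$ equals $u_j^-$ up to a phase. Every soliton then keeps its amplitude in every component, whichever orthonormal basis of bright modes is used. In particular it is elastic in the sense of \cite{NB}. We also use the following terms.
\begin{itemize}
\item The \emph{rank} of a collision is the dimension of the span of the $u_j^-$.
\item It is \emph{trivial} if any two $u_j^-$ are parallel or orthogonal.
\item It is \emph{irreducible} if the $u_j^-$ cannot be divided into two nonempty, mutually orthogonal groups.
\item Two collisions with the same $\eta_j$ are \emph{equivalent} if their $u_j^-$ differ by phases and a common unitary matrix. Positions are disregarded.
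\end{itemize}

With $\mathcal K=\diag(\kappa_j)$, the matrix $C$ is the unique solution of
\begin{equation}\label{lyap}
\mathcal KC+C\mathcal K^\dagger=B^\dagger B .
\end{equation}
So the triangular matrices $T_\pm=F_\pm\mathcal K^\dagger F_\pm^{-1}$ satisfy $T_\pm+T_\pm^\dagger=U_\pm^\dagger U_\pm$. In particular $|u_j^\pm|^2=2a_j$. For any $U$ whose columns have these lengths, define
\[
G=U^\dagger U,\qquad K_{ij}=\tfrac12\sgn(j-i)G_{ij},\qquad \Xi=\diag(\xi_j),
\]
\[
T(U)=\tfrac12G-i\Xi+K,\qquad \widetilde T(U)=\tfrac12G-i\Xi-K .
\]
Then $T_-=T(U_-)$ and $T_+=\widetilde T(U_+)$.

Every such $U$ occurs as $U_-$. To see this, write $T(U)=F\mathcal K^\dagger F^{-1}$ with $F$ upper triangular and with unit diagonal, and take $B=UF$. Then $F^\dagger F$ solves \eqref{lyap}, so it equals $C$; also $b_j\ne0$ because $C_{jj}>0$.

Next consider
\[
\Theta(\lambda)=I-B(\lambda+\mathcal K^\dagger)^{-1}C^{-1}B^\dagger=I-U_\pm(\lambda+T_\pm)^{-1}U_\pm^\dagger .
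\]
Expanding $(\lambda+T_\pm)^{-1}$ in powers of the strictly triangular part of $T_\pm$ gives
\begin{equation}\label{fact}
\Theta=L_1^-\cdots L_N^-=L_N^+\cdots L_1^+,\qquad L_j^\pm(\lambda)=I-\frac{u_j^\pm u_j^{\pm\dagger}}{\lambda+\kappa_j^*}.
\end{equation}
This is the refactorization of \cite{APT,CZ}. The link between such products and triangular matrices goes back to Liv\v sic \cite{B}.

For $i\ne j$ the factor $L_i^\pm$ is invertible at $\lambda=-\kappa_j^*$, since its eigenvalues are $1$ and $(\lambda-\kappa_i)/(\lambda+\kappa_i^*)$. Comparing the ranges of the residues there gives Manakov's relations
\begin{equation}\label{rec}
b_j\ \parallel\ (L_1^-\cdots L_{j-1}^-)(-\kappa_j^*)\,u_j^-\ \parallel\ (L_N^+\cdots L_{j+1}^+)(-\kappa_j^*)\,u_j^+ .
\end{equation}
They determine the directions of $u_N^+,\dots,u_1^+$ in turn. From now on we drop the minus sign on $U_-$, $u_j^-$ and $L_j^-$.

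\begin{proposition}\label{crit}
The following are equivalent.
\begin{enumerate}
\item[(i)] The collision is elastic.
\item[(ii)] There is a unitary $N\times N$ matrix $W$ such that
\begin{equation}\label{W}
UW=U,\qquad KW+WK=i[\Xi,W].
\end{equation}
\item[(iii)] $L_1\cdots L_N=L_N\cdots L_1$ for all $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $W$ is unitary and $UW=U$, then $GW=G=WG$. The second equation in \eqref{W} is then the same as $T(U)W=W\widetilde T(U)$.

Assume (i), so $U_+=U\Lambda$ with $\Lambda$ diagonal and unitary. The matrix
\begin{equation}\label{WF}
W=F_-F_+^{-1}\Lambda^{-1}
\end{equation}
is unitary, $UW=U$, and $W^{-1}T(U)W=\Lambda\widetilde T(U\Lambda)\Lambda^{-1}=\widetilde T(U)$. This is (ii).

From (ii) we get $U(\lambda+T(U))^{-1}U^\dagger=U(\lambda+\widetilde T(U))^{-1}U^\dagger$, which is (iii).

Under (iii), taking residues shows that $u_j^+=u_j$ solves the recursion \eqref{rec}. This gives (i).
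\end{proof}

We note three consequences. By (iii), elasticity is unaffected by \eqref{sim}, and trivial collisions are elastic. Also by (iii), a reducible collision is elastic exactly when each of its orthogonal groups is. Finally, if the rank is $N$, then \eqref{W} forces $W=I$ and $K=0$, so
\begin{equation}\label{full}
\text{a collision of rank $N$ is elastic}\iff\text{the $u_j$ are mutually orthogonal.}
\end{equation}
For $N=2$ this recovers Manakov's rule.

\section{Three Soliton Collisions}\label{three}

If the rank is at most two, we regard the $u_j$ as vectors in $\mathbb C^2$. For $v\in\mathbb R^3$ let $\hat v$ be the combination of Pauli matrices with coefficients $v$. The Stokes vector $v_j$ is defined by $u_ju_j^\dagger=a_j+\hat v_j$, and $|v_j|=a_j$. Two polarizations are parallel or orthogonal exactly when their Stokes vectors are collinear. For real $x$,
\begin{equation}\label{ell}
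(ix+\kappa_j^*)L_j(ix)=i\ell_j,\qquad \ell_j=x-\xi_j+i\hat v_j .
\end{equation}

\begin{theorem}\label{th3}
Let $N=3$ and $k\ge2$.

\textbf{Case A:} the $\xi_j$ are not all equal. A nontrivial collision is elastic if and only if it has rank two and
\begin{equation}\label{tri}
(\xi_3-\xi_2)v_1+(\xi_3-\xi_1)v_2+(\xi_2-\xi_1)v_3=0 .
\end{equation}
Such a collision exists if and only if the numbers
\begin{equation}\label{sides}
a_1|\xi_3-\xi_2|,\qquad a_2|\xi_3-\xi_1|,\qquad a_3|\xi_2-\xi_1|
\end{equation}
satisfy the strict triangle inequalities. It is then unique up to equivalence, and no two of its polarizations are parallel or orthogonal.

\textbf{Case B:} $\xi_1=\xi_2=\xi_3$, which requires a dark background. A nontrivial collision is elastic if and only if it has rank two and $(v_1+v_2)\times(v_2+v_3)=0$.
\end{theorem}

\begin{proof}
By \eqref{full}, only rank two has to be considered. The rule $\hat v\hat v'=v\cdot v'+i\,\widehat{v\times v'}$ gives
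\[
\ell_1\ell_2\ell_3-\ell_3\ell_2\ell_1=2\,v_1\cdot(v_2\times v_3)-2i\,\hat\nu(x),
\]
\[
\nu(x)=(x-\xi_3)\,v_1\times v_2+(x-\xi_2)\,v_1\times v_3+(x-\xi_1)\,v_2\times v_3 .
\]
The triple product equals $v_1\cdot\nu'(x)$. So the collision is elastic exactly when $\nu\equiv0$.

In Case B, $\nu(x)=(x-\xi_1)(v_1+v_2)\times(v_2+v_3)$, which proves the claim.

In Case A, let $h$ be the left side of \eqref{tri}. Then
\[
\nu(\xi_j)=(-1)^j\,v_j\times h,\qquad j=1,2,3 .
\]
The function $\nu$ is affine and at least two $\xi_j$ differ. Hence $\nu\equiv0$ exactly when $v_j\times h=0$ for all $j$. The $v_j$ are not all collinear, so this means $h=0$.

If two of the $\xi_j$ were equal, \eqref{tri} would make the corresponding $a_j$ equal too, contrary to \eqref{ass}. So the three terms of \eqref{tri} are nonzero and form a nondegenerate triangle with sides \eqref{sides}. Conversely any such triangle gives a solution. It is unique up to a rotation of $\mathbb R^3$, that is, up to a unitary transformation of $\mathbb C^2$.
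\end{proof}

\paragraph{Example.} Take the defocusing model with two bright components and one dark component used in \cite{NB}. Thus $\sigma=\sigma_3=-1$, and we choose $\zeta_3=0$, $|\chi_3|^2=6$. Then $\kappa=6/\eta-\eta$, and
\[
(\eta_1,\eta_2,\eta_3)=(1-i,\ 2,\ 1+i)\quad\text{gives}\quad(\kappa_1,\kappa_2,\kappa_3)=(2+4i,\ 1,\ 2-4i).
\]
All three sides \eqref{sides} equal $8$. Hence the linear polarizations
\[
u_1\parallel(1,0),\qquad u_2\parallel(1,-\sqrt3),\qquad u_3\parallel(1,\sqrt3)
\]
are all restored, although any two of these solitons alone would collide inelastically.

Here each $L_j$ is symmetric, so (iii) gives $\Theta^T=\Theta$. The residues of $\Theta$ are $-b_j\alpha_j^\dagger$, so $\alpha_j\parallel b_j^*$. Computing $b_j$ from \eqref{rec}, we find, up to scalar factors,
\[
\alpha_1=(1,0),\qquad\alpha_2=\big(3-4i,\ \sqrt3(1+4i)\big),\qquad\alpha_3=(1,\sqrt3).
\]
These parameters meet none of the elasticity conditions listed in \cite{NB}.

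\section{Collisions of $N$ Solitons}\label{many}

Throughout this section $N\ge3$.

\subsection{Rank $N-1$}

By \eqref{full}, the largest possible rank of an irreducible elastic collision is $N-1$. Suppose that the $\xi_j$ are distinct, as they always are in the Manakov model. Define
\[
s_j=\frac{a_{j+1}-a_j}{\xi_{j+1}-\xi_j}\quad(1\le j<N),\qquad s_N=-s_0=\frac{a_1+a_N}{\xi_N-\xi_1},
\]
\begin{equation}\label{mj}
m_j=\tfrac12(s_j-s_{j-1}),\qquad d_{ij}=d_{ji}=\sgn(j-i)(\xi_j-\xi_i).
\end{equation}
When the $m_j$ are nonzero and have a common sign $\varepsilon$, put
\begin{equation}\label{gram}
\mathcal G_{jj}=2a_j,\qquad \mathcal G_{ij}=-2\varepsilon\,d_{ij}\sqrt{m_im_j}\quad(i\ne j).
\end{equation}

\begin{theorem}\label{thconvex}
Let $k\ge N-1$ and let the $\xi_j$ be distinct.
\begin{enumerate}
\item[(a)] An irreducible elastic collision of rank $N-1$ exists if and only if the $m_j$ are nonzero with a common sign and $\mathcal G$ is positive semidefinite of rank $N-1$. It is unique up to equivalence, and is given by $U^\dagger U=\mathcal G$.
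\item[(b)] If $\xi_1<\dots<\xi_N$, the condition in (a) is simply
\begin{equation}\label{convex}
s_0<s_1<\dots<s_N .
\end{equation}
\item[(c)] The position and phase shifts in \eqref{as} are determined by
\[
f_j^+u_j^+=\frac{1+is_j}{1+is_{j-1}}\,f_j^-u_j^- .
\]
\end{enumerate}
\end{theorem}

Condition \eqref{convex} says that the polygonal line through the points $(\xi_j,a_j)$ is strictly convex, with all slopes smaller than $s_N$ in modulus. A reducible collision of rank $N-1$ has exactly one irreducible group which is linearly dependent. If it is elastic, the other groups are single solitons by \eqref{full}. The theorem therefore determines all elastic collisions of rank at least $N-1$; a dependent group of two is just a parallel pair.

\begin{proof}
(a) Let the unit vector $w$ span $\ker U$, and put $\Pi=ww^\dagger$. The unitary matrices with $UW=U$ are $W=I+(\omega-1)\Pi$ with $|\omega|=1$. Eq.~\eqref{W} becomes
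\[
2K+(\omega-1)(K\Pi+\Pi K)=i(\omega-1)[\Xi,\Pi].
\]
Split $\mathbb C^N=\mathbb Cw\oplus w^\perp$. The right side has only off-diagonal blocks. The left side multiplies the diagonal blocks of $K$ by $2\omega$ and $2$, and its off-diagonal blocks by $1+\omega$.

Since no $u_j$ vanishes, $w$ has at least two nonzero entries. The $\xi_j$ are distinct, so $[\Xi,\Pi]\ne0$, and this excludes $\omega=-1$. We can therefore write $\omega=(1-im)/(1+im)$ with $m$ real. The equation is then equivalent to $K=m[\Xi,\Pi]$, that is,
\begin{equation}\label{off}
G_{ij}=-2m\,d_{ij}w_iw_j^*\qquad(i\ne j).
\end{equation}

Irreducibility requires $m\ne0$ and all $w_j\neq0$. We choose the phases of the $u_j$ so that $w_j>0$. For the moment let $m_j$ denote $mw_j^2$. The equation $Gw=0$ reads
\begin{equation}\label{green}
a_i=\sum_jd_{ij}m_j,\qquad i=1,\dots,N .
\end{equation}
Subtract consecutive equations, and add the first to the last. This gives the equivalent system
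\[
a_{i+1}-a_i=(\xi_{i+1}-\xi_i)\Big(\sum_{j\le i}m_j-\sum_{j>i}m_j\Big),\qquad a_1+a_N=(\xi_N-\xi_1)\sum_jm_j .
\]
Its unique solution is \eqref{mj}, with $m=\sum_j m_j=s_N$. So all $m_j$ have the sign of $m$, and $G=\mathcal G$. A Gram matrix determines its vectors up to a unitary transformation, which proves necessity and uniqueness.

Conversely, suppose the condition holds. Choose $U$ with $U^\dagger U=\mathcal G$, and put $m=s_N$, $w_j=\sqrt{m_j/m}$. Then \eqref{off} and \eqref{green} hold, so $Uw=0$ and the collision is elastic. It is irreducible because no entry of $\mathcal G$ vanishes.

(b) Here $\sum_j m_j=s_N>0$, so a common sign must be positive. This is \eqref{convex}. For $x_j=\sqrt{m_j}\,y_j$, eq.~\eqref{green} gives
\[
x^\dagger\mathcal Gx=2\sum_{i<j}(\xi_j-\xi_i)\,m_im_j\,|y_i-y_j|^2 .
\]
So $\mathcal G$ is automatically positive semidefinite of rank $N-1$.

(c) In \eqref{WF}, $W$ is an upper triangular matrix times a lower triangular one. We compute its principal minor on the indices $j,\dots,N$ in two ways:
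\[
\prod_{p\ge j}\frac{f_p^-}{f_p^+\Lambda_{pp}}=1+(\omega-1)\sum_{p\ge j}w_p^2=\frac{1+is_{j-1}}{1+is_N}.
\]
Dividing consecutive minors gives the formula.
\end{proof}

\subsection{An explicit family with two bright components}

Eq.~\eqref{tri} says that $(-1)^jv_j$ is an affine function of $\xi_j$. In this form it extends to every odd number of solitons.

\begin{theorem}\label{thodd}
Let $N$ be odd and let $p,p'\in\mathbb R^3$. A collision with Stokes vectors
\[
v_j=(-1)^j(\xi_jp+p')
\]
is elastic. If $p\times p'\ne0$ and the $\xi_j$ are distinct, no two polarizations are parallel or orthogonal.
\end{theorem}

The points $(\xi_j,a_j)$ may be placed anywhere on the hyperbola $a=|\xi p+p'|$.

\begin{proof}
Put $Y=1-i\hat p$ and $Z=Y^{-1}(x+i\hat p')$, with $x$ real. Both are scalar multiples of unitary matrices. Thus $Y^\dagger Y=1+|p|^2$, and $Z$ commutes with $Z^\dagger$. By \eqref{ell}, $\ell_j=Y(Z-\xi_j)$ for even $j$ and $\ell_j=(Z^\dagger-\xi_j)Y^\dagger$ for odd $j$. Since $N$ is odd, both $\ell_1\cdots\ell_N$ and $\ell_N\cdots\ell_1$ equal
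\[
(1+|p|^2)^{(N-1)/2}\prod_{j\text{ odd}}(Z^\dagger-\xi_j)\prod_{j\text{ even}}(Z-\xi_j)\;Y^\dagger .
\]
Proposition \ref{crit} gives elasticity. Finally $v_i\times v_j=\pm(\xi_i-\xi_j)\,p\times p'$.
\end{proof}

\subsection{Arbitrary rank}

\begin{theorem}\label{thrank}
Consider any model of section \ref{model} which has solitons satisfying \eqref{ass}, and let $2\le r\le\min(k,N-1)$. For all $(\eta_1,\dots,\eta_N)$ in a nonempty open subset of $\mathbb C^N$, there are at least $r^{N-r-1}$ inequivalent irreducible elastic collisions of rank $r$.
\end{theorem}

These collisions are nontrivial, since a trivial irreducible collision has rank one. By \eqref{full}, the upper limit on $r$ is sharp. With two bright components we obtain at least $2^{N-3}$ of them.

\begin{proof}
We start from the solution of Theorem \ref{thconvex} with $M=r+1$ solitons and add $N-M$ weak solitons. By section \ref{spec}, it is enough to find an open set of $\kappa_j$ with $a_j>0$ and increasing $\xi_j$.

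Work in $\mathbb C^r$ and let $P_j$ be the projector onto $u_j$, so that $L_j=I-2a_jP_j/(\lambda+\kappa_j^*)$. The recursion \eqref{rec} defines a map $\Phi:(P_j)\mapsto(P_j^+)$ of $(\mathbb{CP}^{r-1})^N$, whose fixed points are the elastic collisions. As long as the $\xi_j$ are distinct, $\Phi$ is smooth in $(P,\kappa)$, also across $a_j=0$. It commutes with the unitary group. For $a_j>0$ it preserves $\mu=\sum_ja_jP_j$, by the coefficient of $1/\lambda$ in \eqref{fact}. A subscript $0$ will refer to the first $M$ solitons alone.

\emph{Step 1: choice of parameters.} Fix $\xi_1<\dots<\xi_M$ and $m_1,\dots,m_M>0$, and define $a_1,\dots,a_M$ by \eqref{green}. Theorem \ref{thconvex} gives a fixed point $P^0$ of $\Phi_0$ of rank $r$.

The matrix $\mathcal G$ is similar, through $\diag(\sqrt{m_j})$, to the map
\[
y\mapsto\Big(2\sum_jd_{ij}m_j(y_i-y_j)\Big)_i .
\]
At $(m_j)=(1,0,\dots,0)$ this map is triangular, with distinct eigenvalues $2(\xi_i-\xi_1)$. We choose positive $m_j$ close to this point. Then $\mathcal G$ has simple spectrum, and so has $U_0U_0^\dagger$. Consequently
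\[
\Theta_0(i\xi)=I-\frac{U_0U_0^\dagger}{i\xi}+O(\xi^{-2})
\]
has $r$ distinct nonzero eigenvalues for large $\xi$. Fix $\xi_{M+1}<\dots<\xi_N$ in that range, all larger than $\xi_M$.

\emph{Step 2: at $P^0$, the kernel of $d\Phi_0-I$ is the tangent space of the unitary orbit.} The orbit consists of fixed points, which gives one inclusion.

For the other, represent a kernel vector by a smooth curve $U(\delta)$ through $U_0$. Choose the phases so that the kernel vector $w(\delta)$ has positive entries, and take $F_-$ with unit diagonal. Then $U_+=U\Lambda+O(\delta^2)$ for a smooth diagonal unitary $\Lambda$. The unitary matrix \eqref{WF} therefore satisfies \eqref{W} up to $O(\delta^2)$. Since $U$ has full row rank, $W=I+(\omega-1)\Pi+O(\delta^2)$ with $|\omega(\delta)|=1$.

The derivation of \eqref{off}, \eqref{green} and \eqref{mj} divides only by $\omega$, $1+\omega$, the $w_j$ and differences of the $\xi_j$. None of these vanishes at $\delta=0$, so the three equations hold up to $O(\delta^2)$. As the $m_j$ are positive, we obtain $U^\dagger U=\mathcal G+O(\delta^2)$.

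Thus $\dot U^\dagger U_0+U_0^\dagger\dot U=0$ at $\delta=0$. Applying this to $w$ gives $\dot Uw=0$, so $\dot U=XU_0$ for some $X$. The same identity then gives $X+X^\dagger=0$, as required.

\emph{Step 3: coordinates.} The vectors $u_1,\dots,u_M$ span $\mathbb C^r$ and no two are orthogonal. So only scalar Hermitian matrices commute with all the $P_j^0$, and the orbit has dimension $r^2-1$.

A Hermitian matrix orthogonal to the image of $d\mu_0$ commutes with every $P_j^0$, and so is scalar. Hence $\mu_0$ is a submersion at $P^0$ onto the Hermitian matrices of fixed trace, a space of dimension $r^2-1$. The manifold $(\mathbb{CP}^{r-1})^M$ has real dimension $2(r^2-1)$. We can therefore choose local coordinates $(\mu_0,y)$ with $y\in\mathbb R^{r^2-1}$.

Since $\Phi_0$ preserves $\mu_0$, the differential of $y\circ\Phi_0-y$ has the same kernel as $d\Phi_0-I$. By Step 2 it is surjective.

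\emph{Step 4: the weak solitons.} First set $a_j=0$ for $j>M$, so that these $L_j$ equal $I$. By \eqref{rec}, $\Phi$ acts as $\Phi_0$ on the first $M$ solitons, and $u_j^+\parallel\Theta_0(i\xi_j)u_j$ for $j>M$. Choosing an eigenline of each $\Theta_0(i\xi_j)$ gives $r^{N-M}$ fixed points.

Near each of them consider, in local charts, the equations
\[
y\circ\Phi=y,\qquad P_j^+=P_j\quad(j>M).
\]
Their differential with respect to the polarizations is block triangular. The first diagonal block is surjective by Step 3. The others are invertible, because each $\Theta_0(i\xi_j)$ has simple spectrum. The implicit function theorem gives a nearby solution $P$ for all nearby $\kappa$.

For such $\kappa$, the functions $(\mu,y,P_{M+1},\dots,P_N)$ remain coordinates on a fixed neighbourhood containing $P$ and $\Phi(P)$. When all $a_j>0$, conservation of $\mu$ therefore gives $\Phi(P)=P$.

The first $M$ polarizations still span $\mathbb C^r$ and are pairwise nonorthogonal. So the collision is irreducible and has rank $r$. Finally, only scalar unitary matrices fix $P^0$. The $r^{N-M}$ starting points thus lie on disjoint compact orbits, and the nearby solutions are inequivalent.
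\end{proof}

\section{Conclusion}\label{concl}

Parallel or orthogonal polarizations are necessary for elasticity only when two solitons collide. With three or more solitons the changes of polarization can cancel exactly in one passage. Suitable polarizations exist on open sets of spectral parameters, with or without a dark background, and the effect does not depend on the positions or phases of the solitons.

The classification is complete for three solitons, and for rank at least $N-1$ when the $\xi_j$ are distinct. For ranks $2\le r\le N-2$ we have given an exact criterion, explicit families of rank two and a lower bound on the number of solutions, but not a full list. Comoving bound states and bright components of unequal signs have not been treated.

\begin{center}{\bf Appendix}\end{center}

\paragraph{Verification of \eqref{sol}.} Let $\mathcal L=i\partial_\tau+\frac12\partial_z^2$, $H=\diag(\eta_j)$, $Q_l=(H-i\zeta_l)^{-1}$ and $V=(E^\dagger\phi)_z$. We have
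\[
\mathcal LE=0,\qquad A_z=EE^\dagger,\qquad\mathcal LA=EE_z^\dagger .
\]
Applying $\mathcal L$ to $(A+C)\phi=E$ gives $\mathcal L\phi=-V\phi$.

Put $e_0=e^{i\zeta_lz-i\zeta_l^2\tau/2}$ and $A_0=e_0E^\dagger Q_l^\dagger$. Then $\mathcal Le_0=0$, $A_{0,z}=e_0E^\dagger$ and $\mathcal LA_0=e_0E_z^\dagger$. It follows that $\mathcal L(e_0-A_0\phi)=-V(e_0-A_0\phi)$. Hence every component of \eqref{sol} satisfies $\mathcal L\psi=-(V+V_0)\psi$.

Now use $E=(A+C)\phi$, together with $HA+AH^\dagger=EE^\dagger$ and $Q_lA+AQ_l^\dagger=Q_lEE^\dagger Q_l^\dagger$. These give
\begin{gather}
V=E^\dagger H^\dagger\phi+\phi^\dagger HE-|E^\dagger\phi|^2=\phi^\dagger(HC+CH^\dagger)\phi,\nonumber\\
|\psi_l|^2=|\chi_l|^2\big(1-\phi^\dagger(Q_lC+CQ_l^\dagger)\phi\big).\label{dark}
\end{gather}
Since $\sigma\mathcal K=H+\sum_{l>k}\sigma_l|\chi_l|^2Q_l$, eq.~\eqref{lyap} yields $\sum_{l=1}^n\sigma_l|\psi_l|^2=V+V_0$. This proves \eqref{vnls}.

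\paragraph{Derivation of \eqref{as}.} We have $|e_i|=\exp(\Re\eta_i\,(z-\tau\Im\eta_i))$. In the frame of soliton $j$, let $\mathcal J$ be the set of indices with $e_i\to0$, and $\mathcal I$ the set with $|e_i|\to\infty$. For $\tau\to-\infty$ these are $\{i<j\}$ and $\{i>j\}$. For $\tau\to+\infty$ they are exchanged.

For $i\in\mathcal I$, divide row $i$ of $(A+C)\phi=E$ by $e_i$ and use the unknown $\tilde\phi_i=e_i^*\phi_i$. With $S_{ip}=1/(\eta_i+\eta_p^*)$, the system becomes, up to errors $o(1)$ in its coefficients,
\[
\begin{pmatrix}
C_{\mathcal{JJ}}&C_{\mathcal Jj}&0\\
C_{j\mathcal J}&C_{jj}+|e_j|^2S_{jj}&e_jS_{j\mathcal I}\\
0&e_j^*S_{\mathcal Ij}&S_{\mathcal{II}}
\end{pmatrix}
\begin{pmatrix}\phi_{\mathcal J}\\ \phi_j\\ \tilde\phi_{\mathcal I}\end{pmatrix}
=\begin{pmatrix}0\\ e_j\\ \mathbf 1\end{pmatrix}.
\]
The matrix is uniformly positive definite for bounded $e_j$. So the errors in the solution are $o(1)$, and $\phi_{\mathcal I}\to0$. The Cauchy determinant formula gives
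\[
1-S_{j\mathcal I}S_{\mathcal{II}}^{-1}\mathbf 1=\rho_j^\pm,\qquad
S_{jj}-S_{j\mathcal I}S_{\mathcal{II}}^{-1}S_{\mathcal Ij}=\frac{|\rho_j^\pm|^2}{2\Re\eta_j}.
\]
The triangular factorizations of $C$ give
\[
C_{jj}-C_{j\mathcal J}C_{\mathcal{JJ}}^{-1}C_{\mathcal Jj}=(f_j^\pm)^2,\qquad
b_j-B_{\mathcal J}C_{\mathcal{JJ}}^{-1}C_{\mathcal Jj}=f_j^\pm u_j^\pm .
\]
Eliminating $\phi_{\mathcal J}$ and $\tilde\phi_{\mathcal I}$, we obtain
\[
B\phi=f_j^\pm u_j^\pm\phi_j+o(1),\qquad
\phi_j=\frac{\rho_j^\pm e_j}{(f_j^\pm)^2+|\rho_j^\pm e_j|^2/(2\Re\eta_j)}+o(1).
\]
This is the first line of \eqref{as}. The second line follows from \eqref{dark}, because $\phi_{\mathcal I}\to0$, $(C\phi)_{\mathcal J}\to0$ and $(C\phi)_j=(f_j^\pm)^2\phi_j+o(1)$.

\end{document}
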